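\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\II}{\mathbf I}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ld}[1]{{}^{#1}\!d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Braided Differentials via a Shift of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
V.~Lebed showed that a solution of the Yang--Baxter equation, together with two characters or two modules, determines a bicomplex. We give a short self-contained proof. Absorbing one tensor factor into the coefficients lowers the degree and leaves the square of the two-sided boundary map unchanged, so this square vanishes. All the assertions of the theorem follow from this one computation, without shuffles, diagrams or double sums. The same shift yields the simplicial refinement. Everything holds for non-invertible solutions in any preadditive monoidal category.
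\end{abstract}

\section{Introduction}

This note simplifies the proof of the main theorem of V.~Lebed's paper \cite{Lebed}, which justifies the construction
\begin{center}
\fbox{pre-braiding $+$ two braided characters $\leadsto$ bicomplex.}
\end{center}
The Koszul, bar, Leibniz and rack complexes all arise in this way.

Two proofs are given in \cite{Lebed}. The first rests on the coassociativity of the quantum co-shuffle coproduct. The second is graphical; it has become the standard one, and is the simplest earlier proof we know. It establishes four families of relations between the $i$th and the $j$th faces by repeated Reidemeister moves, and then cancels terms in double sums.

We use a \textbf{shift} $f\mapsto f^+$, which replaces the coefficient module $M$ by $M\otimes V$. Let $D$ be the sum of the left and right boundary maps, and $\delta$ the sum of their first faces. Then $D=\delta-D^+$ by definition, and $D\delta=\delta D^+$ by a check on three generators. Hence
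\begin{center}
\fbox{$DD=D\delta-DD^+=(\delta-D)D^+=(DD)^+$,}
\end{center}
and $DD=0$ by induction on the degree. This has the following advantages.
\begin{enumerate}
\item One computation treats the left differential, the right differential and all the anticommutation relations.
\item No relations between the $i$th and $j$th faces are needed, and no double sum is expanded.
\item The Yang--Baxter equation is invoked twice, each time as a single move. Nothing about braid monoids or shuffle algebras is required.
\end{enumerate}

Section~\ref{sec:reminder} contains the definitions. Sections~\ref{sec:shift} and~\ref{sec:main} prove the main theorem \cite[Theorem~2]{Lebed}, directly in its categorical form with coefficients. The proof is followed by a survey of earlier work, of which the inductions of S.~Majid \cite{Majid} and J.-L.~Loday \cite{Loday} are closest to ours. Section~\ref{sec:simplicial} derives the simplicial refinements \cite[Theorems~3 and~5]{Lebed}. No result from the literature is used in the proofs.

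\medskip
\underline{\textbf{Notations and conventions.}}

We work in a strict preadditive monoidal category $(\C,\otimes,\II)$, the product $\otimes$ being additive in each argument. The reader may think of vector spaces, with $\II$ the ground field. Composition is written as juxtaposition and read from right to left. An empty product is an identity, and identity tensor factors are usually omitted. A \emph{bidifferential} consists of two anticommuting square-zero maps of degree $-1$.

\section{Braided objects and modules: a reminder}\label{sec:reminder}

The notions of this section come from \cite{Lebed}. For a morphism $\sigma\colon V\otimes V\to V\otimes V$, let $\sigma_i$ denote $\sigma$ applied to the $i$th and $(i+1)$st copies of $V$ in a tensor product.

\begin{definition}
\begin{itemize}
\item The morphism $\sigma$, invertible or not, is a \emph{pre-braiding} if
\begin{equation}\label{YB}\tag{YB}
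\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 \quad\text{on } V^{\otimes 3}.
\end{equation}
\item A \emph{right module} $(M,\ \rho\colon M\otimes V\to M)$ and a \emph{left module} $(N,\ \lambda\colon V\otimes N\to N)$ are defined by the respective conditions
\begin{align}
\rho\rho\sigma_1&=\rho\rho \quad\text{on } M\otimes V\otimes V,\label{R}\tag{R}\\
\lambda\lambda\sigma_1&=\lambda\lambda \quad\text{on } V\otimes V\otimes N.\label{L}\tag{L}
\end{align}
\item A \emph{braided character} is an $\epsilon\colon V\to\II$ with $(\epsilon\otimes\epsilon)\sigma=\epsilon\otimes\epsilon$. Equivalently, it is a right (or left) module structure on $\II$.
\item Two braided characters $\epsilon,\zeta$ are \emph{$\sigma$-compatible} if $(\epsilon\otimes\zeta)\sigma=\zeta\otimes\epsilon$ and $(\zeta\otimes\epsilon)\sigma=\epsilon\otimes\zeta$.
\end{itemize}
\end{definition}

Given $\sigma$, $M$ and $N$ as above, put $C_n=M\otimes V^{\otimes n}\otimes N$. The actions give maps $\rho,\lambda\colon C_n\to C_{n-1}$. Morphisms applied to disjoint tensor factors commute:
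\begin{equation}\label{far}
\sigma_i\rho=\rho\sigma_{i+1},\qquad \sigma_i\lambda=\lambda\sigma_i,\qquad \lambda\rho=\rho\lambda,\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),
\end{equation}
whenever the left-hand side is defined. We use these rules freely.

\begin{definition}
The \emph{faces} $C_n\to C_{n-1}$ are
\[
d_i=\rho\,\sigma_1\cdots\sigma_{i-1},\qquad d'_i=\lambda\,\sigma_{n-1}\cdots\sigma_i\qquad(1\le i\le n),
\]
and the \emph{left and right boundary maps} are
\[
\ld{\rho}=\sum_{i=1}^n(-1)^{i-1}d_i,\qquad d^\lambda=\sum_{i=1}^n(-1)^{i-1}d'_i .
\]
\end{definition}

\begin{remark}
In \cite{Lebed} the boundary maps are introduced as $\rho\,S^{1,n-1}$ and $(-1)^{n-1}\lambda\,S^{n-1,1}$. Here $S^{p,q}$ is the sum of the inverse $(p,q)$-shuffles, each written as a shortest word in the transpositions $\tau_k=(k\ \,k{+}1)$, with $-\sigma_k$ substituted for $\tau_k$. In the two cases at hand these words are $\tau_1\cdots\tau_{i-1}$ and $\tau_{n-1}\cdots\tau_i$, for $1\le i\le n$. They contribute the signs $(-1)^{i-1}$ and $(-1)^{n-i}$, so the two definitions agree term by term.
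\end{remark}

\section{Braided homology through the shift}

Fix a \underline{pre-braided object} $(V,\sigma)$ and a \underline{left module} $(N,\lambda)$. The right module is allowed to vary.

\subsection{Module $+$ one strand $\longmapsto$ shift}\label{sec:shift}

\begin{lemma}\label{lem:module}
If $(M,\rho)$ is a right module, then so is $M^+=M\otimes V$, with the action $\rho^+=\rho\sigma_1$.
\end{lemma}

\begin{proof}
On $M\otimes V^{\otimes3}$ one has $\rho^+\rho^+=\rho\sigma_1\rho\sigma_1=\rho\rho\sigma_2\sigma_1$. Therefore
\[
\rho^+\rho^+\sigma_2=\rho\rho\,\sigma_2\sigma_1\sigma_2\overset{\eqref{YB}}{=}\rho\rho\,\sigma_1\sigma_2\sigma_1\overset{\eqref{R}}{=}\rho\rho\,\sigma_2\sigma_1=\rho^+\rho^+.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{formula} $f\colon C_n\to C_m$ is a formal $\mathbb Z$-linear combination of composites of the letters $\rho,\sigma_i,\lambda$, leading from degree $n$ to degree $m$. Its \emph{shift} $f^+\colon C_{n+1}\to C_{m+1}$ is obtained by the substitution
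\[
\rho\mapsto\rho\sigma_1,\qquad \sigma_i\mapsto\sigma_{i+1},\qquad\lambda\mapsto\lambda .
\]
\end{definition}

For instance, $d_i^+=d_{i+1}$ and $(d'_i)^+=d'_{i+1}$. Equalities between formulas refer to the morphisms they define. Since $M^+\otimes V^{\otimes n}\otimes N=C_{n+1}$, evaluating $f^+$ for $M$ is the same as evaluating $f$ for $M^+$. Lemma~\ref{lem:module} thus gives the \textbf{shift principle}:
\begin{center}
\fbox{if $f=g$ for all right modules, then $f^+=g^+$ for all right modules.}
\end{center}

\begin{lemma}\label{lem:first}
Every formula $f$ satisfies $\ f\,d_1=d_1f^+\ $ and $\ f\,d'_1=d'_1f^+$.
\end{lemma}

\begin{proof}
Both properties pass to composites and linear combinations. So let $f$ be a single letter with source $C_n$; the equalities are then to be checked on $C_{n+1}$.

For $d_1=\rho$ they read $\rho\rho=\rho\rho\sigma_1$, $\ \sigma_i\rho=\rho\sigma_{i+1}$ and $\lambda\rho=\rho\lambda$, which are \eqref{R} and \eqref{far}.

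For $d'_1$, which equals $\lambda\sigma_n\cdots\sigma_1$ on $C_{n+1}$, one has
\begin{align*}
\rho\,d'_1&=(\lambda\sigma_{n-1}\cdots\sigma_1)\,\rho\sigma_1=d'_1\,\rho\sigma_1,\\
\lambda\,d'_1&\overset{\eqref{L}}{=}\lambda\lambda\,\sigma_{n-1}\cdots\sigma_1=d'_1\,\lambda,\\
\sigma_i\,d'_1&=\lambda\sigma_n\cdots\sigma_{i+2}\,(\sigma_i\sigma_{i+1}\sigma_i)\,\sigma_{i-1}\cdots\sigma_1\\
&\overset{\eqref{YB}}{=}\lambda\sigma_n\cdots\sigma_{i+2}\,(\sigma_{i+1}\sigma_i\sigma_{i+1})\,\sigma_{i-1}\cdots\sigma_1=d'_1\,\sigma_{i+1}.\qedhere
\end{align*}
\end{proof}

\subsection{Shift $+$ first faces $\longmapsto$ bicomplex}\label{sec:main}

\begin{theorem}[{\cite[Theorems 2 and 5$^{\mathrm{coeffs}}$]{Lebed}}]\label{thm:main}
Let $(V,\sigma)$ be a pre-braided object in $\C$.
\begin{enumerate}
\item For any right module $(M,\rho)$ and left module $(N,\lambda)$, the pair $(\ld{\rho},d^\lambda)$ is a bidifferential on $(C_n)_{n\ge0}$. In particular, any two braided characters $\epsilon,\zeta$, equal or not, give a bidifferential $(\ld{\epsilon},d^\zeta)$ on $(V^{\otimes n})_{n\ge0}$.
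\item If $\epsilon$ and $\zeta$ are $\sigma$-compatible, then $(\ld{\epsilon},\ld{\zeta})$ and $(d^\epsilon,d^\zeta)$ are bidifferentials as well.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D_n=\ld{\rho}+d^\lambda\colon C_n\to C_{n-1}$ and $\delta=d_1+d'_1$. The shift raises the subscript of each face by one, so
\[
D_1=\delta,\qquad D_{n+1}=\delta-D_n^+ .
\]
Lemma~\ref{lem:first} gives $D_n\delta=\delta D_n^+$, whence
\[
D_nD_{n+1}=D_n\delta-D_nD_n^+=(\delta-D_n)D_n^+=
\begin{cases}0&\text{if } n=1,\\ (D_{n-1}D_n)^+&\text{if } n>1.\end{cases}
\]
By induction on $n$ and the shift principle, $D_nD_{n+1}=0$ for all right modules. That is,
\[
(\ld{\rho}+d^\lambda)^2=0 .
\]

The zero actions satisfy \eqref{R} and \eqref{L}. Taking $\lambda=0$ or $\rho=0$ shows that $\ld{\rho}$ and $d^\lambda$ square to zero. Since their sum does too, they anticommute. This is point~1; for characters, take $M=N=\II$.

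If $\epsilon$ and $\zeta$ are $\sigma$-compatible, then $\epsilon+\zeta$ is a braided character. So $\ld{\epsilon}+\ld{\zeta}=\ld{\epsilon+\zeta}$ and $d^\epsilon+d^\zeta=d^{\epsilon+\zeta}$ square to zero, and point~2 follows in the same way.
\end{proof}

Applied in $\C^{\mathrm{op}}$, the theorem gives the cohomological version \cite[Theorem~5$^{\mathrm{co}}$]{Lebed}.

\medskip
Let us compare this proof with earlier ones, and indicate what it borrows.
\begin{enumerate}
\item The \emph{shuffle proof} in \cite{Lebed} is short once the lift of permutations to positive braids and the coassociativity of the co-shuffle coproduct are available. The latter is quoted there from \cite{Rosso,Thesis}.

\item The \emph{graphical proof} is due to Lebed \cite{Lebed} and J.~Przytycki \cite{Prz}. See also \cite[Theorem~3.5]{LV}, and \cite[Lemma~3.3]{TWZ} for the resulting double sum. For set-theoretic solutions it was preceded by the cube colorings of J.~S.~Carter, M.~Elhamdadi and M.~Saito \cite{CES}. The number of Reidemeister moves it needs for a pair of faces grows with their subscripts. Here both this iteration and the cancellation of signs are performed by the shift principle.

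\item Majid's \emph{braided differential calculus} \cite{Majid} is the closest computational precedent. Two different inductions there, in Proposition~2.2 and in Theorem~3.5 (with $r=m-1$), can be adapted to give $(\ld{\epsilon})^2=0$ and the left--right anticommutation respectively. The first one splits off the first tensor factor, as we do. The last computation in our Lemma~\ref{lem:first} is a standard braid identity, cf.\ \cite[Lemma~3.3]{Majid}.

\item Proving $d^2=0$ inductively from a \emph{Cartan-type formula} and the equivariance of $d$ is classical in Lie algebra homology, and Loday treats the Leibniz complex this way \cite[\S10.6]{Loday}. Our induction follows this model. The module $M^+$ is one of the adjoint modules of \cite[Section~6]{Lebed}, where the equivariance of the left differential is also noted. In simplicial terms, the shift is the d\'ecalage of \cite{Illusie}.

\item For set-theoretic solutions, M.~Farinati and J.~Garc\'ia Galofre \cite{FGG} also handle the two-sided boundary at once, as a \emph{derivation} of an auxiliary bialgebra. Recovering the braided complex from it requires a normal form theorem.
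\end{enumerate}
The step we have not found in these sources is to let the change of coefficients $M\mapsto M^+$ act on all formulas. This is what makes the Cartan-type induction apply to the two-sided boundary, so that the right and mixed relations need no argument of their own.

\subsection{Shift $+$ comultiplication $\longmapsto$ simplicial structures}\label{sec:simplicial}

The relations between individual faces were not needed above, but they follow from the same lemmas. We recall the terminology of \cite{Lebed}.

\begin{definition}
For families of faces $a_i,b_i\colon C_n\to C_{n-1}$ and degeneracies $s_i\colon C_n\to C_{n+1}$, $1\le i\le n$, consider the relations
\begin{align}
a_ib_j&=b_{j-1}a_i&&(i<j),\label{S1}\\
s_is_j&=s_{j+1}s_i&&(i\le j),\label{S2}\\
a_is_j&=s_{j-1}a_i&&(i<j),\label{S3}\\
a_is_j&=s_ja_{i-1}&&(i>j+1),\label{S4}\\
a_is_i&=a_{i+1}s_i.\label{S5}
\end{align}
\begin{itemize}
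\item Two families of faces are \emph{pre-bisimplicial} if \eqref{S1} holds for all four choices of $a,b$ among them.
\item The pair $(a,s)$ is \emph{very weakly simplicial} if \eqref{S1}--\eqref{S4} hold with $b=a$, and \emph{weakly simplicial} if \eqref{S5} holds too.
\item A pre-bisimplicial structure with degeneracies is \emph{(very) weakly bisimplicial} if both of its families of faces are (very) weakly simplicial with these degeneracies.
\end{itemize}
\end{definition}

\begin{definition}
A coassociative $\Delta\colon V\to V\otimes V$ makes $(V,\sigma)$ a \emph{pre-braided coalgebra} if
\begin{align}
\Delta_2\sigma_1&=\sigma_1\sigma_2\Delta_1,\label{C1}\\
\Delta_1\sigma_1&=\sigma_2\sigma_1\Delta_2,\label{C2}
\end{align}
where $\Delta_i$ is $\Delta$ applied to the $i$th copy of $V$. The coalgebra is \emph{semi-pre-braided} if only \eqref{C1} is required, and \emph{$\sigma$-cocommutative} if $\sigma\Delta=\Delta$.
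\end{definition}

\begin{theorem}[{\cite[Theorems 3 and 5]{Lebed}}]\label{thm:simplicial}
Keep the setting of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The faces $d_i,d'_i$, whose alternating sums are $\ld{\rho}$ and $d^\lambda$, are pre-bisimplicial.
\item So are the two families of left faces given by $\sigma$-compatible braided characters $\epsilon,\zeta$.
\item For a pre-braided coalgebra, the maps $s_i=\Delta_i$ make both structures very weakly bisimplicial. For a semi-pre-braided coalgebra, $(d,s)$ is very weakly simplicial.
\item If the coalgebra is also $\sigma$-cocommutative, these structures are weakly (bi)simplicial.
\end{enumerate}
\end{theorem}

\begin{proof}
Allow the letters $\Delta_i$ in formulas, with $\Delta_i^+=\Delta_{i+1}$. The shift principle still holds, and the shift raises all subscripts in \eqref{S1}--\eqref{S5} by one. So we may assume that the smallest subscript is $1$.

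\emph{Point 1.} Relation \eqref{S1} with $i=1$ is Lemma~\ref{lem:first} for $f=b_{j-1}$.

\emph{Point 2.} Only the mixed relations remain. Consider two right module structures $\rho,\kappa$ on $M$ with $\kappa\rho=\rho\kappa\sigma_1$; compatible characters, in either order, are an example. This condition is inherited by $M^+$, since
\[
\rho^+\kappa^+\sigma_2=\rho\kappa\,\sigma_2\sigma_1\sigma_2=\rho\kappa\,\sigma_1\sigma_2\sigma_1=\kappa\rho\,\sigma_2\sigma_1=\kappa^+\rho^+ .
\]
Thus the shift principle applies to such pairs. For $i=1$, the required relation is
\[
(\kappa\sigma_1\cdots\sigma_{j-2})\,\rho=\kappa\rho\,\sigma_2\cdots\sigma_{j-1}=\rho\,(\kappa\sigma_1\cdots\sigma_{j-1}).
\]

\emph{Point 3.} Relation \eqref{S2} for $i=j$ is coassociativity. Relation \eqref{S2} for $i<j$, relation \eqref{S3} for $d_1$, and relation \eqref{S4} for $d'$ involve disjoint tensor factors. The two remaining cases, on $C_n$, are
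\begin{align*}
s_1d_{i-1}&=\rho\,(\Delta_2\sigma_1)\,\sigma_2\cdots\sigma_{i-2}
\overset{\eqref{C1}}{=}\rho\,(\sigma_1\sigma_2\Delta_1)\,\sigma_2\cdots\sigma_{i-2}=d_is_1&&(i>2),\\
s_{j-1}d'_1&=\lambda\sigma_n\cdots\sigma_{j+1}\,(\Delta_{j-1}\sigma_{j-1})\,\sigma_{j-2}\cdots\sigma_1\\
&\overset{\eqref{C2}}{=}\lambda\sigma_n\cdots\sigma_{j+1}\,(\sigma_j\sigma_{j-1}\Delta_j)\,\sigma_{j-2}\cdots\sigma_1=d'_1s_j&&(j>1).
\end{align*}
Condition \eqref{C2} was used for the right faces only.

\emph{Point 4.} Relation \eqref{S5} follows from $d_{i+1}=d_i\sigma_i$, $\ d'_i=d'_{i+1}\sigma_i$ and $\sigma_i\Delta_i=\Delta_i$.
\end{proof}

\begin{remark}
The last assertion of \cite[Theorem~5]{Lebed} concerns contracting homotopies; we include its direct verification for completeness. Take $M=N=\II$ with characters $\epsilon,\zeta$, a morphism $\eta\colon\II\to V$, and $e=\Id\otimes\eta\colon V^{\otimes n}\to V^{\otimes(n+1)}$. Suppose that either
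\begin{itemize}
\item $a=d$, $\ \epsilon\eta=\Id_\II$ and $\sigma(\Id_V\otimes\eta)=\eta\otimes\Id_V$; or
\item $a=d'$, $\ \zeta\eta=\Id_\II$ and $(\Id_V\otimes\zeta)\sigma(\Id_V\otimes\eta)=\eta\zeta$.
\end{itemize}
Substituting these hypotheses into the definition of the faces gives $a_ie=ea_i$ for $i\le n$, and $a_{n+1}e=\Id$. Hence $\partial=\sum_i(-1)^{i-1}a_i$ satisfies $\partial e-e\partial=(-1)^n\Id$, and the maps $h_n=(-1)^ne$ form a contracting homotopy.
\end{remark}

\end{document}
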